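\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Maximal averages over space curves]
{An elementary proof of the maximal estimate\\ for averages over space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the maximal average over dilates of a nondegenerate curve in $\R^3$ is bounded on $L^p$ exactly when $p>3$. The proof rests on Plancherel's theorem and Taylor's formula, and requires neither the Bourgain--Demeter decoupling theorem, nor multilinear restriction, nor the Guth--Wang--Zhang theorem.
\end{abstract}

\maketitle

\section{Introduction}

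Let $\gamma:[-1,1]\to\R^3$ be a smooth curve whose curvature and torsion never vanish, that is,
\begin{equation}\label{nonv}
\det(\gamma'(s),\gamma''(s),\gamma'''(s))\neq0,\qquad s\in[-1,1].
\end{equation}
Given $\psi\in C_c^\infty((-1,1))$, we study the operators
\[
Af(x,t)=\int f(x-t\gamma(s))\psi(s)\,ds,\qquad Mf(x)=\sup_{t>0}|Af(x,t)|.
\]

The models for $M$ are the spherical and circular maximal operators of Stein \cite{Stein} and Bourgain \cite{B}. Pramanik and Seeger \cite{PS} obtained the first bounds for $M$ from decoupling for the cone. With the theorem of Bourgain and Demeter \cite{BD}, their argument covers $p>4$. The optimal range was found by Ko, Lee, and Oh \cite{KLO} and, independently, by Beltran, Guo, Hickman, and Seeger \cite{BGHS}.

\begin{thm}[\cite{KLO,BGHS}]\label{max}
Let $\gamma$ be a smooth curve satisfying \eqref{nonv}, and let $\psi\in C_c^\infty((-1,1))$ be nonnegative and not identically zero. Then $M$ is bounded on $L^p(\R^3)$ if and only if $p>3$.
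\end{thm}

Both original proofs use cone decoupling and a quadrilinear restriction estimate of Bennett--Carbery--Tao type \cite{BCT}. In \cite{KLO} these feed an induction on scales over curves and weights. In \cite{BGHS} they are combined with two square function estimates and a Nikodym maximal estimate. A third proof, by Gan, Maldague, and Oh \cite{GMO}, makes repeated use of the wave envelope theorem of Guth, Wang, and Zhang \cite{GWZ}. Recently Gan, Oh, and Shin \cite{GOS} settled the problem in every dimension, building on \cite{GMO} and on refined decoupling.

The purpose of this paper is to prove Theorem \ref{max} without any of these tools. We quote only textbook results, the deepest being the Hardy--Littlewood and Marcinkiewicz theorems. No stationary phase expansion, rescaling of subarcs, or broad--narrow analysis is needed.

Our outline is that of \cite{BGHS}, which goes back to Mockenhaupt, Seeger, and Sogge \cite{MSS}: a local smoothing estimate is obtained from $L^2$ and $L^4$ bounds for frequency localized pieces of $A$. The pieces are essentially those of \cite{PS,BGHS,GMO}. The simplification lies in the three $L^4$ estimates.

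The first is a reverse square function estimate in $\R^4$, of the kind proved in \cite{BGHS,GMO}. We observe that frequencies belonging to four separated arcs never satisfy $\zeta_1+\zeta_2=\zeta_3+\zeta_4$ (Lemma \ref{four}). This is the Type IV superorthogonality of Gressman, Pierce, Roos, and Yung \cite{GPRY}, and it yields the estimate in a few lines. (See \cite{CDW} for a recent use of superorthogonality for the light cone.)

The second bounds the square function itself and is a version of \cite[Proposition 9.4]{GMO}. We use the high--low idea of \cite[Lemma 1.4]{GWZ}. That this approach makes Nikodym estimates unnecessary was pointed out in \cite{GMO}. In the form given here it needs little more than Rolle's theorem.

The third takes the place of cone decoupling. Only the exponent $4$ is needed, and for it the biorthogonality of Fefferman and C\'ordoba \cite{F,C} suffices, once it is iterated as in the passage from the parabola to the cone in \cite{PS,BD}.

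\medskip

\noindent\emph{Structure of the paper.}
Section \ref{sec2} reduces the maximal bound to a local smoothing estimate and decomposes the operator. The pieces are estimated in Section \ref{sec3}. Section \ref{sec4} sums them and gives the example which excludes $p\le3$.

\section{Reductions and preliminaries}\label{sec2}

We first recall how a space-time estimate controls $M$. We then introduce the pieces of $A$ and record their basic properties.

\medskip

\noindent{\bf Notation.}
Constants implied by $\lesssim$, $\sim$, and $O(\cdot)$ may depend on $\gamma,\psi,p,\vep$, but never on $f$ or on the scales $\lambda,\theta$. We fix $\beta\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}r)=1$ for $r>0$, and write $\Delta_\lambda$ for the operator on $\R^3$ with multiplier $\beta(|\xi|/\lambda)$.

\subsection{Local smoothing estimate}
We shall reprove the following form of \cite[Theorem 1.2]{BGHS}, in which $\psi$ need not be nonnegative.

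\begin{thm}\label{LS}
Let $3<p<4$, $\vep>0$, and $\psi\in C_c^\infty((-1,1))$. Then, for $\lambda\ge1$,
\[
\|A\Delta_\lambda f\|_{L^p(\R^3\times[1,2])}\lesssim\lambda^{-\frac15(1+\frac2p)+\vep}\|f\|_p .
\]
\end{thm}

The deduction of the maximal bound is standard \cite{B,MSS}.

\begin{lem}\label{LStomax}
Theorem \ref{LS} implies that $M$ is bounded on $L^p$ for $3<p\le\infty$.
\end{lem}

\begin{proof}
By interpolation with the trivial $L^\infty$ bound we may take $3<p<4$. Then $\frac15(1+\frac2p)>\frac1p$. Hence there is an $\vep_p>0$ such that
\[
\|Ag\|_{L^p(\R^3\times[1,2])}+\lambda^{-1}\|\partial_tAg\|_{L^p(\R^3\times[1,2])}\lesssim\lambda^{-\frac1p-\vep_p}\|g\|_p
\]
if $\lambda\ge2$ and $\widehat g$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. For the second term we used Bernstein's inequality and the fact that $\partial_tAg$ is a sum of averages of the $\partial_ig$ with densities $-\gamma_i\psi$. The inequality $\sup_{[1,2]}|u|^p\le\int_1^2(|u|^p+p|u|^{p-1}|u'|)$ now gives
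\begin{equation}\label{locmax}
\Big\|\sup_{1\le t\le2}|Ag(\cdot,t)|\Big\|_p\lesssim\lambda^{-\vep_p}\|g\|_p .
\end{equation}

Let $f\in C_c^\infty$. For $2^j\le t\le2^{j+1}$, the average of $f-\sum_{k\ge1}\Delta_{2^{k-j}}f$ is dominated by the Hardy--Littlewood maximal function $M_{\rm HL}f$. Thus
\[
Mf\lesssim M_{\rm HL}f+\sum_{k\ge1}\Big(\sum_{j\in\mathbb Z}\,\sup_{2^j\le t\le2^{j+1}}|A\Delta_{2^{k-j}}f(\cdot,t)|^p\Big)^{1/p}.
\]
By \eqref{locmax} and scaling, the $k$-th term has norm $\lesssim2^{-k\vep_p}(\sum_j\|\Delta_{2^j}f\|_p^p)^{1/p}$. This is $\lesssim2^{-k\vep_p}\|f\|_p$ by interpolation between $L^2$ and $L^\infty$, and we sum in $k$. The bound passes to nonnegative lower semicontinuous functions by monotone convergence, and then to all of $L^p$ by majorization.
\end{proof}

\subsection{The dual curve and normalization}
Set $\Gamma=(\gamma,1)$. By \eqref{nonv}, the vectors $\Gamma,\Gamma',\Gamma'',\Gamma'''$ form a basis of $\R^4$. Define a smooth curve $E$ in $\R^4$ by $\Gamma\cdot E=\Gamma'\cdot E=\Gamma''\cdot E=0$ and $\Gamma'''\cdot E=1$. Differentiation and induction on $k$ give
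\begin{equation}\label{dual}
\Gamma^{(j)}\cdot E^{(k)}=\begin{cases}0,&j+k\le2,\\(-1)^k,&j+k=3.\end{cases}
\end{equation}
In particular, $E,E',E'',E'''$ also form a basis at every point.

In proving Theorem \ref{LS} we may dilate $\R^3$, so we assume $|\gamma^{(j)}|\le1/4$ for $j=1,2,3$. By compactness and a partition of unity, we may further assume that $\psi$ is supported in the interior of a compact interval $S$, $|S|\le1$, so short that the following hold for some $c>0$.
\begin{itemize}
\item[(a)] For each $\xi\in\R^3$ there is $j\in\{1,2,3\}$ with $|\gamma^{(j)}\cdot\xi|\ge c|\xi|$ on all of $S$.
\item[(b)] For each $z\in\R^4$ there is $k\in\{0,1,2,3\}$ with $|E^{(k)}\cdot z|\ge c|z|$ on all of $S$.
\end{itemize}

\subsection{Decomposition on the Fourier side}\label{sec:dec}
Fix $0<\vep<1/2$ and an integer $K$ with $K^\vep\ge10^3$. Theorem \ref{LS} is trivial for bounded $\lambda$, so let $\lambda$ be large. We put
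\[
\kappa=K^{-2},\qquad L=\lambda^\vep,\qquad\theta_j=(1+\kappa)^j(L/\lambda)^{1/3},\quad j\ge0.
\]
Let $\eta$ be a smooth function which equals $1$ on $[-1,1]$ and vanishes outside $[-1-\kappa,1+\kappa]$. Write $\eta(u)-\eta((1+\kappa)u)=b_+(u)+b_-(u)$, where $b_\pm$ is supported in $\{|u\mp1|\le\kappa\}$. Then
\[
1=\eta(u/\theta_0)+\sum_{j\ge1}\sum_\pm b_\pm(u/\theta_j).
\]
We use this identity with $u=\gamma''(s)\cdot\xi/\lambda$ and $|\xi|\le2\lambda$, so only terms with $\theta_j\le1$ occur. Let $(\theta,b)$ denote any one of the resulting $O(\log\lambda)$ pairs $(\theta_0,\eta)$, $(\theta_j,b_\pm)$, and set $h=(L/(\lambda\theta))^{1/2}$. We have
\begin{equation}\label{scales}
\lambda\theta h^2=L,\qquad\lambda^{-1/2}\le h\le\theta_0\le\theta\le1,\qquad\lambda h^3\le L,
\end{equation}
and $h=\theta$ when $\theta=\theta_0$. For $s\in S$ define
\[
m_s(\xi)=\eta\Big(\frac{\gamma'(s)\cdot\xi}{\lambda\theta h}\Big)\,b\Big(\frac{\gamma''(s)\cdot\xi}{\lambda\theta}\Big)\,\beta\Big(\frac{|\xi|}\lambda\Big),\qquad
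R_s=\Big(\frac{\gamma'(s)}{\lambda\theta h},\frac{\gamma''(s)}{\lambda\theta},\frac{\gamma'''(s)}{\lambda}\Big),
\]
where $R_s$ is a matrix given by its columns. For a function $g$ on $\R^3$, let $g_s$ be defined by $\widehat{g_s}=m_s\widehat g$.

\begin{lem}\label{basic}
There are functions $k_s$ with $|k_s(y)|\le C_N(1+|y|)^{-N}$ for all $N$ such that
\begin{equation}\label{kernel}
g_s(x)=\int g(x-R_sy)k_s(y)\,dy.
\end{equation}
Moreover, $|\{s\in S:m_s(\xi)\ne0\}|\lesssim h$ for every $\xi$, and consequently
\begin{equation}\label{L2}
\int_S\|g_s\|_2^2\,ds\lesssim h\|g\|_2^2.
\end{equation}
\end{lem}

\begin{proof}
Let $v=R_s^T\xi$. The linear map $v\mapsto\xi/\lambda$ has norm $O(1)$ by \eqref{nonv}. So $m_s$, as a function of $v$, is supported in $[-2,2]^3$ and has uniformly bounded derivatives of each order. This gives \eqref{kernel}.

Let $\phi(s)=\gamma(s)\cdot\xi$, and suppose that $Z=\{s\in S:m_s(\xi)\neq0\}$ is nonempty. On $Z$ we have $|\phi'|\le2\lambda\theta h\le2\lambda\theta_0$. Since $\theta_0$ is small, (a) holds with $j=2$ or $j=3$. If $\theta=\theta_0$, then also $|\phi''|\le2\lambda\theta_0$ on $Z$, so $j=3$ and $|Z|\lesssim\theta_0=h$. If $\theta>\theta_0$, then $|\phi''|\sim\lambda\theta$ on $Z$. As $\phi''$ has at most one zero in $S$, we get $\lambda\theta|Z|\lesssim\int_Z|\phi''|\le8\lambda\theta h$. Plancherel's theorem now gives \eqref{L2}.
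\end{proof}

The pieces of $A$ are the operators
\[
A^{\theta,b}f(x,t)=\int f_s(x-t\gamma(s))\psi(s)\,ds .
\]

\begin{lem}\label{error}
Let $\mathcal E=A\Delta_\lambda-\sum_{(\theta,b)}A^{\theta,b}$. Then, on $\R^3\times[1,2]$, we have $\|\mathcal Ef\|_\infty\lesssim(\log\lambda)\|f\|_\infty$ and $\|\mathcal Ef\|_2\lesssim\lambda^{-1}\|f\|_2$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{kernel}. For the second, put $\Phi(u)=L^{-1}\gamma(hu)\cdot\xi$. By \eqref{scales}, the multiplier of $\mathcal E$ at time $t$ is the sum over $(\theta,b)$ of
\[
\beta(|\xi|/\lambda)\,h\int e^{-itL\Phi(u)}\big(1-\eta(\Phi'(u))\big)\,b(\Phi''(u))\,\psi(hu)\,du .
\]
On the support of the integrand, $|\Phi'|\ge1$, $|\Phi''|\le2$, and $|\Phi^{(k)}|\le C_k\lambda h^3/L\le C_k$ for $k\ge3$. This support has measure at most $1/h$. Integrating by parts $N$ times bounds the expression by $C_NL^{-N}$, and we take $N\ge2/\vep$.
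\end{proof}

\section{$L^4$ estimates}\label{sec3}

In this section the pair $(\theta,b)$ is fixed, and $f\in L^2(\R^3)$ satisfies $|f|\le1$. Choose $\chi\in\mathcal S(\R)$ with $|\chi|\ge1$ on $[1,2]$ and $\supp\widehat\chi\subset[-1,1]$. Our aim is to prove the following bounds on $\R^4$.

\begin{prop}\label{main}
The function $F(x,t)=\chi(t)A^{\theta,b}f(x,t)$ satisfies
\begin{align}
\|F\|_2^2&\lesssim h^2\|f\|_2^2,\label{e1}\\
\|F\|_4^4&\lesssim L^4\theta^2h^2\|f\|_2^2,\label{e2}\\
\|F\|_4^4&\lesssim Lh^3\|f\|_2^2.\label{e3}
\end{align}
\end{prop}

For $s\in S$ and a closed interval $I\subset S$ we set
\[
W_s(x,t)=\chi(t)f_s(x-t\gamma(s)),\qquad F_I=\int_IW_s\,\psi(s)\,ds,\qquad G_I=\int_I|W_s|^2\,ds,
\]
so that $F=F_S$. Lemma \ref{basic} and the Cauchy--Schwarz inequality give
\begin{equation}\label{easy}
|F_I|\lesssim|I|,\qquad|F_I|^2\lesssim|I|\,G_I,\qquad\|G_S\|_1\lesssim h\|f\|_2^2 .
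\end{equation}

To a frequency $\zeta=(\xi,\tau)\in\R^3\times\R$ we attach the function
\[
P_\zeta(s)=\Gamma(s)\cdot\zeta=\gamma(s)\cdot\xi+\tau .
\]
It depends linearly on $\zeta$, and $|P_\zeta'''|\le\lambda$ if $|\xi|\le4\lambda$. Since $\widehat{W_s}(\zeta)=\widehat\chi(P_\zeta(s))m_s(\xi)\widehat f(\xi)$, the function $\widehat{W_s}$ is supported in
\[
\Pi_s=\Big\{\zeta:\ \frac\lambda2\le|\xi|\le2\lambda,\ \ |P_\zeta(s)|\le1,\ \ |P_\zeta'(s)|\le2\lambda\theta h,\ \ \frac{P_\zeta''(s)}{\lambda\theta}\in\supp b\Big\}.
\]
Hence $\widehat{F_I}$ is supported in the compact set $\bigcup_{s\in I}\Pi_s$.

\subsection{Orthogonality between arcs of length $\theta$}
The next lemma is the key observation.

\begin{lem}\label{four}
There is a constant $B$ with the following property. If $s_1,\dots,s_4\in S$ are at mutual distances at least $B\theta$ and $\zeta_i\in\Pi_{s_i}$, then $\sum_{i=1}^4\pm\zeta_i\neq0$ for every choice of signs.
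\end{lem}

\begin{proof}
Implied constants in this proof do not depend on $B$. Note that $\theta\le1/B$ because $|S|\le1$. Expand
\[
\zeta_i=\lambda\sum_{k=0}^3c_{ik}\theta^kE^{(k)}(s_i).
\]
We have $|\Gamma^{(j)}(s_i)\cdot\zeta_i|\le2\lambda\theta^{3-j}$ for $0\le j\le3$. Using \eqref{dual} with $j=0,1,2,3$ in turn, we find that $c_{i3},c_{i2},c_{i1},c_{i0}$ are $O(1)$. Since $|\zeta_i|\ge\lambda/2$, it follows that $|c_{i0}|\gtrsim1$ when $B$ is large.

Let $w_i=\prod_{j\ne i}|s_i-s_j|$, and relabel so that $w_1$ is the largest of these numbers. Take a unit vector $z$ orthogonal to $E(s_2),E(s_3),E(s_4)$, and put $q=z\cdot E$. By Rolle's theorem each of $q,q',q''$ has a zero in $S$, so (b) forces $|q'''|\ge c$ on $S$. We can write
\begin{equation}\label{factor}
q(s)=u(s)(s-s_2)(s-s_3)(s-s_4),
\end{equation}
where $u$ is a third divided difference of $q$. That is, $6u(s)$ is the mean of $q'''(\alpha_1s+\alpha_2s_2+\alpha_3s_3+\alpha_4s_4)$ over the simplex $\alpha_i\ge0$, $\sum\alpha_i=1$. Thus $|u|\sim1$ on $S$ and $u',u'',u'''$ are $O(1)$. In particular, $|q(s_1)|\gtrsim w_1$.

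At $s=s_i$ the three linear factors in \eqref{factor} are bounded, in some order, by the three distances $|s_i-s_j|$, $j\ne i$. (For $i\neq1$, bound the vanishing factor by $|s_i-s_1|$.) Applying $\theta\partial_s$ to a linear factor turns it into $\theta$, which is at most $1/B$ times the corresponding distance. Applying $\theta\partial_s$ to $u$ also gains a factor $\theta\le1/B$. By the Leibniz rule,
\[
\theta^k|q^{(k)}(s_i)|\lesssim w_i/B\le w_1/B,\qquad1\le k\le3,\quad1\le i\le4.
\]
Since $q(s_2)=q(s_3)=q(s_4)=0$, we conclude that
\[
\lambda^{-1}z\cdot\sum_{i}\pm\zeta_i=\pm c_{10}\,q(s_1)+O(w_1/B).
\]
This is nonzero if $B$ is large enough.
\end{proof}

Let $\mathfrak J$ be the partition of $S$ into $\lceil(\kappa\theta)^{-1}\rceil$ intervals of equal length. Each $J\in\mathfrak J$ has $\theta\lesssim|J|\le\kappa\theta$. The following now results from the $L^4$ case of \cite[Theorem 1]{GPRY}. We include a proof.

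\begin{lem}\label{reverse}
We have $\displaystyle\|F\|_4^4\lesssim\int\Big(\sum_{J\in\mathfrak J}|F_J|^2\Big)^2$.
\end{lem}

\begin{proof}
Split $\mathfrak J$ into $O(1)$ families, each consisting of $B\theta$-separated intervals. It suffices to treat one family. Summing over that family, put $X=\sum F_J$ and $Y=(\sum|F_J|^2)^{1/2}$. Both belong to $L^4$ by \eqref{easy}. If $J_1,\dots,J_4$ are distinct, then $F_{J_1}F_{J_2}$ and $F_{J_3}F_{J_4}$ have disjoint Fourier supports by Lemma \ref{four}. Hence
\[
\int\sum_{J_1,\dots,J_4\text{ distinct}}F_{J_1}F_{J_2}\overline{F_{J_3}F_{J_4}}=0 .
\]
By inclusion--exclusion, the integrand equals $|X|^4$ plus a fixed linear combination of unrestricted sums in which some of the four indices have been identified. Each such sum factors. An index standing alone contributes a factor of modulus $|X|$, and a block of $k\ge2$ identified indices contributes at most $\sum|F_J|^k\le Y^k$. At most two indices stand alone, so H\"older's inequality gives $\|X\|_4^4\lesssim\sum_{m=0}^2\|X\|_4^m\|Y\|_4^{4-m}$. Therefore $\|X\|_4\lesssim\|Y\|_4$.
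\end{proof}

\subsection{Estimate for the square function}
By \eqref{easy} we have $\sum_J|F_J|^2\lesssim\theta G_S$, so we turn to $G_S$. The last step of the proof below is the local $L^2$ argument familiar from Littlewood--Paley theory for congruent cubes (cf. \cite{R}).

\begin{lem}\label{square}
We have $\|G_S\|_2^2\lesssim L^4h^2\|f\|_2^2$.
\end{lem}

\begin{proof}
Bisect $S$ repeatedly until the pieces have length in $(h/2,h]$. Let $\mathcal D$ consist of the closed intervals of all $O(\log\lambda)$ generations. For $I\in\mathcal D$ put
\[
D_I=\{\zeta:\ |\xi|\le4\lambda,\ \ |P_\zeta|\le9L\text{ on }I\}.
\]
The Fourier transform of $|W_s|^2$ is supported in $\Pi_s-\Pi_s$. For $\zeta$ in this set and $|s'-s|\le h$, Taylor's formula gives $|P_\zeta(s')|\le2+6\lambda\theta h^2+\lambda h^3\le9L$. So $\widehat{G_I}$ is supported in $D_I$ when $I$ is of the last generation.

Fix $\zeta$ with $\xi\ne0$. It follows that $\widehat{G_S}(\zeta)$ is the sum of $\widehat{G_I}(\zeta)$ over the maximal intervals $I\in\mathcal D$ for which $\zeta\in D_I$. By (a) and Rolle's theorem, $P_\zeta$ takes each value at most three times on $S$. Thus $\{s\in S:|P_\zeta(s)|\le9L\}$ has $O(1)$ components, and each contains at most two maximal intervals of a given generation. The Cauchy--Schwarz inequality and Plancherel's theorem yield
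\[
\|G_S\|_2^2\lesssim\log\lambda\sum_{I\in\mathcal D}\int_{D_I}|\widehat{G_I}|^2 .
\]
Since $\sum_{I\in\mathcal D}\|G_I\|_1\lesssim(\log\lambda)\,h\|f\|_2^2$ by \eqref{easy}, it remains to show
\begin{equation}\label{oneI}
\int_{D_I}|\widehat{G_I}|^2\lesssim L^3h\,\|G_I\|_1,\qquad I\in\mathcal D.
\end{equation}

Fix $s_\circ\in I$. Let $U\subset\R^3$ be the smallest convex set, symmetric about the origin, which contains $L^{-1}(\gamma(s)-\gamma(s_\circ))$ and the columns of $R_s$ for all $s\in I$. Clearly $0<|U|<\infty$. We claim that
\begin{equation}\label{polar}
|\xi\cdot y|\le C_1\qquad\text{for }\zeta\in D_I,\ y\in U,
\end{equation}
with a constant $C_1\ge1$. Indeed, let $s\in I$. Then $|\xi\cdot(\gamma(s)-\gamma(s_\circ))|\le18L$. Also, $I$ contains an interval of length $h/4$ with endpoint $s$. On it, $P_\zeta$ differs from its quadratic Taylor polynomial at $s$ by at most $\lambda h^3\le L$. That polynomial is therefore bounded there by $10L$, whence $h|P_\zeta'(s)|+h^2|P_\zeta''(s)|\lesssim L=\lambda\theta h^2$. Together with $|P_\zeta'''|\le\lambda$, this says $|R_s^T\xi|\lesssim1$, and \eqref{polar} follows.

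Let $H(x,t)$ be the mean of $G_I(x-y,t)$ over $y\in C_1^{-1}U$. Then $\widehat H$ is $\widehat{G_I}$ times the mean of $\cos(\xi\cdot y)$, and this mean exceeds $1/2$ on $D_I$ by \eqref{polar}. Hence
\[
\int_{D_I}|\widehat{G_I}|^2\lesssim\|H\|_2^2\le\|H\|_\infty\|G_I\|_1 .
\]
To bound $H$, fix $(x,t)$ and put
\[
V=x-t\gamma(s_\circ)+(4+|t|)LU,\qquad g=f1_V .
\]
If $s\in I$, $y\in U$, and $|y'|\le L$, then $x-y-t\gamma(s)-R_sy'\in V$. By \eqref{kernel} and $|f|\le1$, the functions $f_s$ and $g_s$ therefore differ by $O(\lambda^{-1})$ at the point $x-y-t\gamma(s)$. Applying \eqref{L2} to $g$, we obtain
\[
H(x,t)\lesssim|\chi(t)|^2\Big(\frac1{|U|}\int_S\|g_s\|_2^2\,ds+\lambda^{-2}\Big)\lesssim|\chi(t)|^2\,h\,\frac{|V|}{|U|}\lesssim L^3h .
\]
This proves \eqref{oneI}.
\end{proof}

\subsection{Orthogonality within an arc of length $\theta$}
Lemmas \ref{reverse} and \ref{square} lead to \eqref{e2}, which just fails to be sufficient when $\theta\sim1$. The missing gain comes from the fact that $P_\zeta$ is nearly a parabola on short arcs.

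\begin{lem}\label{step}
Let $I\subset S$ have length $\rho$, where $h/\kappa\le\rho\le\kappa\theta$. Divide it into intervals $I_1,\dots,I_K$ of equal length. Then
\[
\|F_I\|_4^4\le K^{1+\vep}\sum_{k=1}^K\|F_{I_k}\|_4^4 .
\]
\end{lem}

\begin{proof}
Here $h<\theta$, so $b=b_\pm$ for one fixed sign. If $s_i\in I$ and $\zeta_i\in\Pi_{s_i}$, Taylor's formula gives
\[
\Big|\pm\frac{P_{\zeta_i}(s)}{\lambda\theta}-\frac{(s-s_i)^2}2\Big|\le h^2+2h\rho+\frac{\kappa\rho^2}2+\frac{\rho^3}{6\theta}\le4\kappa\rho^2,\qquad s\in I.
\]
Suppose that $\zeta_1+\zeta_2=\zeta_3+\zeta_4$. Write $\{s_1,s_2\}=\{a-d,a+d\}$ and $\{s_3,s_4\}=\{a'-d',a'+d'\}$ with $d,d'\ge0$. Then
\[
\big|(s-a)^2+d^2-(s-a')^2-d'^2\big|\le16\kappa\rho^2,\qquad s\in I.
\]
Taking $s=a$ and $s=a'$, we find $(a-a')^2+|d^2-d'^2|\le16\kappa\rho^2$. So $|a-a'|$ and $|d-d'|$ are at most $4\rho/K$. Up to order, then, $s_3,s_4$ lie within $8\rho/K$ of $s_1,s_2$.

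Consequently no point belongs to the Fourier supports of more than $2\cdot18^2<10^3$ of the products $F_{I_k}F_{I_l}$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\|F_I\|_4^4=\Big\|\sum_{k,l}F_{I_k}F_{I_l}\Big\|_2^2\le10^3\int\Big(\sum_k|F_{I_k}|^2\Big)^2\le10^3K\sum_k\|F_{I_k}\|_4^4 .
\]
Since $10^3\le K^\vep$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
By Lemma \ref{basic}, the multiplier of $A^{\theta,b}$ is $O(h)$ at each time $t$. This gives \eqref{e1}. Lemma \ref{reverse} and \eqref{easy} give $\|F\|_4^4\lesssim\theta^2\|G_S\|_2^2$, so \eqref{e2} follows from Lemma \ref{square}.

For \eqref{e3}, start from $J\in\mathfrak J$ and apply Lemma \ref{step} until the intervals are shorter than $h/\kappa$. The number $n\ge0$ of steps satisfies $K^n\lesssim\theta/h\le\lambda$, so the total cost is $K^{n(1+\vep)}\lesssim L\theta/h$. Each final interval $I$ has $|F_I|^4\lesssim h^3G_I$ by \eqref{easy}. Thus $\|F_J\|_4^4\lesssim L\theta h^2\|G_J\|_1$. By Lemma \ref{reverse}, the Cauchy--Schwarz inequality, and \eqref{easy},
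\[
\|F\|_4^4\lesssim\theta^{-1}\sum_{J\in\mathfrak J}\|F_J\|_4^4\lesssim Lh^2\|G_S\|_1\lesssim Lh^3\|f\|_2^2 .
\]
This is \eqref{e3}. \qed

\section{Proof of Theorem \ref{max}}\label{sec4}

We treat the two implications in turn.

\subsection{Sufficiency}
In view of Lemma \ref{LStomax}, we have to prove Theorem \ref{LS}. Let $f$ be the indicator function of a set of finite measure, and recall that $\theta h^2=L/\lambda$. From \eqref{e1} and \eqref{e2} we get
\[
\|F\|_3^3\le\|F\|_2\|F\|_4^2\lesssim L^2\theta h^2\|f\|_2^2=L^3\lambda^{-1}\|f\|_3^3 .
\]
The geometric mean of \eqref{e2} and \eqref{e3}, with weights $3/5$ and $2/5$, gives
\[
\|F\|_4^4\lesssim L^4(\theta h^2)^{6/5}\|f\|_2^2\le L^6\lambda^{-6/5}\|f\|_4^4 .
\]
For $p=3,4$, Lemma \ref{error} gives $\|\mathcal Ef\|_p^p\lesssim(\log\lambda)^2\lambda^{-2}\|f\|_p^p$. Summing over the $O(\log\lambda)$ pairs $(\theta,b)$, we conclude that
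\[
\|A\Delta_\lambda f\|_{L^p(\R^3\times[1,2])}\lesssim\lambda^{-\frac15(1+\frac2p)+2\vep}\|f\|_p,\qquad p=3,4,
\]
for indicator functions $f$.

We now use the Marcinkiewicz theorem in its restricted form \cite[Theorem 1.4.19]{G}. It says that a linear operator with bounds $N_3$ on $L^3$ and $N_4$ on $L^4$ for indicator functions has $L^p$ norm at most $C_pN_3^{1-\alpha}N_4^\alpha$, where $1/p=(1-\alpha)/3+\alpha/4$ and $0<\alpha<1$. The exponent of $\lambda$ above is affine in $1/p$, and $\vep$ is arbitrarily small. Theorem \ref{LS} follows, and with it the boundedness of $M$ for $p>3$. \qed

\subsection{Necessity}
As in \cite{KLO}, we adapt Stein's example \cite{Stein}. The dual curve locates a suitable point of $\gamma$.

\begin{prop}
Under the hypotheses of Theorem \ref{max}, there is a function $f$, belonging to $L^p(\R^3)$ for every $p\le3$, such that $Mf=\infty$ on a ball.
\end{prop}

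\begin{proof}
Since $E,E',E'',E'''$ span $\R^4$, the last coordinate of $E$ cannot vanish on an interval. So we can choose $s_\circ$ such that $\psi(s_\circ)>0$ and $E(s_\circ)=(n,e)$ with $e\ne0$. By the definition of $E$,
\[
n\cdot\gamma(s_\circ)=-e\neq0,\qquad n\cdot(\gamma(s)-\gamma(s_\circ))=\tfrac16(s-s_\circ)^3+O(|s-s_\circ|^4).
\]
Define
\[
f(x)=|n\cdot x|^{-1/3}\,\big|\log|n\cdot x|\big|^{-1}\quad\text{if }|x|<1\text{ and }0<|n\cdot x|<1/2,
\]
and $f(x)=0$ otherwise. This function has bounded support and lies in $L^3$, hence in $L^p$ for all $p\le3$.

For $x$ in a small ball about $\gamma(s_\circ)$, the number $t=(n\cdot x)/(n\cdot\gamma(s_\circ))$ lies in $[1/2,2]$, and $|x-t\gamma(s_\circ)|<1/2$. For $s$ near $s_\circ$ we then have $|x-t\gamma(s)|<1$ and $|n\cdot(x-t\gamma(s))|\sim|s-s_\circ|^3$. Since $\psi\ge0$, it follows that for a small $\delta>0$
\[
Mf(x)\ge Af(x,t)\gtrsim\int_{|s-s_\circ|<\delta}\frac{ds}{|s-s_\circ|\,\big|\log|s-s_\circ|\big|}=\infty .\qedhere
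\]
\end{proof}

\end{document}
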